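\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\m}{\mathsf m}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title{Conformal invariance of a critical anti-ferromagnetic Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the critical Ising model on the triangular lattice with three coupling constants, one of which may be anti-ferromagnetic and arbitrarily strong. After an explicit linear change of coordinates, its interfaces converge to $\SLE_3$ and its loops converge to nested $\CLE_3$, both in bounded simply connected domains and in the plane. This proves a conjecture of Wilson on the particle model of Chhita. No correlation inequality is used. The second half of the proof applies to every loop $O(n)$ model on the honeycomb lattice: for $8/3<\kappa\le4$, convergence of the driving function of one interface in all domains implies convergence of all the loops to $\CLE_\kappa$.
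\end{abstract}
\maketitle

\section{Introduction}

\subsection{History}
Smirnov \cite{Smi} and Chelkak and Smirnov \cite{CS} proved that the fermionic observables of the critical Ising ferromagnet have conformally invariant limits. On the square lattice this led to the convergence of a spin interface to $\SLE_3$ \cite{CDHKS}, and of all the loops to $\CLE_3$ \cite{BH}. Both proofs rely on the FKG inequality, and the second also passes through the loops of the random-cluster model. Benoist and Hongler \cite[Section 1.3]{BH} asked for a direct proof which could serve for other models. For percolation, whose loops touch the boundary, the passage from one curve to all loops is due to Camia and Newman \cite{CN}.

The triangular Ising model also has frustrated critical points \cite{Hou}. Chhita \cite{Chh} studied a family of them as a one-dimensional particle system with creation and annihilation. He recorded David Wilson's conjecture that the critical system is conformally invariant once the aspect ratio is chosen correctly, and predicted that its paths are of $\SLE_3$ type. De Tili\`ere and Rey \cite{dTR} recently placed these models in a larger class, their Family II. They conjectured conformal invariance for the class and pointed to the lack of correlation inequalities as an obstacle. The closest result that we know with interactions of both signs is \cite{OAI}, which gives $\SLE_3$ for sufficiently weak finite-range perturbations of the square lattice ferromagnet.

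In this paper we prove Wilson's conjecture, with no restriction on the strength of the frustration. The proof also answers the question of Benoist and Hongler.

\subsection{The loop model}
Fix a triangle with angles $A_1,A_2,A_3$ and circumradius $1$, and let $\TT$ be the triangular lattice that it generates. We call the edges of $\TT$ \emph{sides}. Let $\LL$ be the dual honeycomb lattice, with its vertices at the centroids. A side $e$ opposite to the angle $A_k$, and the edge of $\LL$ which crosses it, have \emph{type} $k$. Fix $n,x_1,x_2,x_3>0$, and write $A_e=A_k$ and $x_e=x_k$.

A \emph{domain} is a bounded simply connected open set $\Omega$ whose boundary is a union of edges of the barycentric subdivision of $\TT$. Slits are allowed, and the boundary may follow either $\TT$ or $\LL$. The \emph{loop model} $\P_\Omega$ is the law on collections of disjoint cycles of $\LL$ in $\Omega$ with weight
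\[
n^{\#\{\text{loops}\}}\prod_{e\text{ occupied}}x_e .
\]
A \emph{Dobrushin domain} $(\Omega,a,b)$ has two distinct marked prime ends. They lie at midpoints of edges of $\LL$, each comes with a half-edge leading into $\Omega$, and a path in $\Omega$ joins these half-edges. A configuration is then such a path $\gamma$, called the \emph{interface}, together with loops disjoint from it and from each other. The weight is the same.

\subsection{The Ising model and the particle model}
For $n=1$, the loops are the domain walls of the Ising model on $\TT$ with couplings $J_k=-\frac12\log x_k$. This model is critical when
\begin{equation}\label{crit}
x_1x_2+x_2x_3+x_3x_1=1.
\end{equation}
The positive solutions of \eqref{crit} are exactly the triples $x_k=\tan(A_k/2)$ which come from triangles. For an obtuse triangle one coupling is negative, and every face of $\TT$ is frustrated.

The particle model $\mu^{u,x}$ of \cite{Chh} is a translation invariant Gibbs measure for $n=1$, $x_1=x_2=ux$ and $x_3=1/x$. In the dimer language used there, the occupied edges are the covered {\bf b} edges and the uncovered {\bf a} edges. Contracting the edges of type $3$ gives the trajectories, which live on the sites $(y,t)\in\mathbb Z^2$ with $y+t$ even. Equation \eqref{crit} becomes $u=u_c=(\sqrt{1+x^2}-1)/x^2$, and then $A_1=A_2=\arctan x$. The triangle is therefore isosceles, with base and height in the ratio $2:x$.

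\subsection{Scaling limits}
Curves and loops are compared in the uniform metric modulo reparametrization. As in \cite{BH}, two collections of loops are within distance $\e$ if there is a partial matching in which matched loops are within distance $\e$ and unmatched loops have diameter at most $\e$. In the whole plane we use the spherical metric.

Let $d(z)$ denote the distance from $z$ to the boundary of the domain under discussion. A \emph{chart} is a conformal map of a domain onto the unit disc $\D$ or the upper half-plane $\HH$. Its \emph{thickness} is the value of $d$ at the preimage of $0$ or $i$ respectively. Sending the thickness to infinity is a way of sending the mesh to zero which requires no regularity of the boundary.

\subsection{Heuristic description and results}
Chelkak and Smirnov place the dual vertices at the circumcentres. For an obtuse triangle this embedding folds over itself, and one conductance of their Laplacian is negative. However, their inequality at a triangle can be read as a mean value inequality with positive weights at the \emph{neighbouring} triangle. Together with a Liouville theorem, this is enough to determine the Loewner driving function. Everything else is recovered from the driving function. At each scale, either the domain is thick and the curve is close to SLE, or the domain is thin and a bounded number of spins decide what happens.

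\begin{theorem}\label{thm:ising}
Let $n=1$ and $x_k=\tan(A_k/2)$, for any triangle. Then the following hold with $\kappa=3$.
\begin{enumerate}
\item[(a)] If $\phi_j:(\Omega_j,a_j,b_j)\to(\D,-1,1)$ are charts of Dobrushin domains whose thickness tends to infinity, then $\phi_j(\gamma)$ converges in law to chordal $\SLE_\kappa$.
\item[(b)] Let $D$ be bounded, open and simply connected. Let $\Omega_\delta$ be domains such that the sets $\delta\Omega_\delta$ are uniformly bounded and their complements converge to that of $D$ in the Hausdorff metric as $\delta\to0$. Then the loops of $\P_{\Omega_\delta}$, multiplied by $\delta$, converge in law to nested $\CLE_\kappa$ in $D$.
\end{enumerate}
\end{theorem}

The next theorem contains Wilson's conjecture and identifies the aspect ratio.

\begin{theorem}\label{thm:plane}
For the weights of Theorem \ref{thm:ising}, every translation invariant Gibbs measure has almost surely no infinite path, and its loops, multiplied by $\delta$, converge in law to whole-plane nested $\CLE_3$. In particular, for each $0<x<1$, the trajectories of $\mu^{u_c,x}$ converge to whole-plane nested $\CLE_3$ under the maps
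\[
(y,t)\mapsto\delta\,(y+ixt).
\]
\end{theorem}

We say that a loop model satisfies $(\mathrm D_\kappa)$ if, for every sequence of charts $\phi_j:(\Omega_j,a_j,b_j)\to(\HH,0,\infty)$ whose thickness tends to infinity, the driving function of $\phi_j(\gamma)$ converges in law, locally uniformly, to $\sqrt\kappa$ times a Brownian motion.

\begin{theorem}\label{thm:general}
Let the triangle and $n,x_1,x_2,x_3>0$ be arbitrary. If $(\mathrm D_\kappa)$ holds for some $\kappa\in(8/3,4]$, then conclusions (a) and (b) of Theorem \ref{thm:ising} hold for this $\kappa$.
\end{theorem}

Kemppainen and Smirnov \cite{KS} suggested that a conformally invariant observable should suffice for their crossing condition. Sheffield and Sun \cite{SS} gave a different route from driving functions to curves. Our exploration of the loops is a lattice version of the one invented by Sheffield and Werner \cite{SW}.

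\subsection{Overview of the paper}
Section \ref{sec:setup} collects the tools. Section \ref{sec:drive} proves $(\mathrm D_3)$ for the Ising model. Sections \ref{sec:curve}, \ref{sec:step} and \ref{sec:loops} prove Theorem \ref{thm:general}, treating in turn one interface, one loop and all loops. They are independent of Section \ref{sec:drive}. Section \ref{sec:plane} proves Theorem \ref{thm:plane}. Two computations are left to the appendices.

\section{Setup}\label{sec:setup}

\subsection{Notation and conformal estimates}
Positive constants $c,C$ may depend on the lattice and the weights, but never on the domain. We use the Koebe estimates freely, together with the following two facts.
\begin{itemize}
\item[(B)] In a disc chart of thickness $N$, a connected subset of the domain of diameter $\e N$ has an image of diameter at most $C\sqrt\e$ (Beurling's estimate, see \cite[Section 3.8]{Law}).
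\item[(P)] If a boundary arc has harmonic measure at least $\omega$ from $z$, then some hyperbolic geodesic from $z$ to the arc has Euclidean length at most $C_\omega d(z)$ \cite[Corollary 4.18]{Pom}.
\end{itemize}
By (B), changes of bounded size along the boundary disappear in a chart whose thickness tends to infinity. We also use Rad\'o's theorem: when Jordan curves converge uniformly to a Jordan curve, the Riemann maps onto their insides converge uniformly on $\overline\D$.

\subsection{Markov property and exploration}
Given an initial piece of $\gamma$ which ends at a midpoint, the rest of the configuration has the Dobrushin law in the slit domain. From Section \ref{sec:curve} onwards we also count as Dobrushin domains the slit domains obtained at arbitrary times. By (B), condition $(\mathrm D_\kappa)$ extends to these.

A face of $\LL$ is \emph{interior} if its closure lies in $\Omega$. Give the faces spins which change sign across occupied edges. Flipping the spin of an interior face changes the weight by a bounded factor. Thus any prescribed spins on $k$ interior faces have probability at least $c^k$. We refer to this as \emph{finite energy}.

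A \emph{root} is an edge between an interior face and a face which is not interior. Every domain that contains a cycle has a root. A \emph{step} at a root deletes two sets from the domain:
\begin{itemize}
\item a slit in the non-interior face, made of at most two edges of the barycentric subdivision, from the midpoint of the root to the boundary;
\item the loop through the root, if there is one.
\end{itemize}
The remaining components are domains, and conditionally they carry independent loop models. Given that the root is occupied, and given the two edges next to it on the loop, the rest of the loop is a Dobrushin interface.

\subsection{SLE bubbles and CLE}\label{sec:cle}
Let $8/3<\kappa\le4$ and $\beta=8/\kappa-1\in[1,2)$. The law of $\SLE_\kappa$ in $\HH$ from $\e$ to $0$, multiplied by $\e^{-\beta}$, converges weakly on the curves of diameter greater than $r$, for each $r>0$ \cite[Theorem 3.10]{Zha}. The limit is the \emph{bubble measure}. It is carried by simple loops which meet $\R$ only at $0$, and almost none of them passes through a given point of $\HH$. Let $\m_y$ be its image in $\D$, rooted at $y\in\partial\D$ and normalized so that the loops around $0$ have mass one.

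If a bubble $\ell$ does not surround $0$, let $\psi_\ell$ map $\D$ onto the part of $\D$ outside $\ell$, with $\psi_\ell(0)=0$ and $\psi_\ell'(0)>0$. Its \emph{capacity} is $-\log\psi_\ell'(0)$. Let $(\ell_t)$ be a Poisson process with intensity $dt\otimes\m_y$, stopped at the first bubble around $0$. Let $\Psi_t$ be the composition of the maps $\psi_{\ell_s}$, $s<t$, with the earliest on the left.

Sheffield and Werner \cite[Sections 4, 6 and 7]{SW} obtain this process as the limit of a Markovian exploration of the non-nested $\CLE_\kappa$. We use their result in the following form. \emph{If $\tau$ is a stopping time at which a bubble occurs, then the process can be coupled with a $\CLE_\kappa$ in $\D$ so that $\Psi_\tau(\ell_\tau)$ is one of its loops and, given the process up to time $\tau$, the loops in the image under $\Psi_\tau$ of the outside of $\ell_\tau$ form a $\CLE_\kappa$ in that image.}

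The nested ensemble is obtained by iterating inside each loop. As $D$ ranges over simply connected domains containing larger and larger balls about $0$, nested $\CLE_\kappa$ in $D$ converges to the whole-plane ensemble \cite[Theorem A.1]{MWW}.

\section{The driving function of the Ising interface}\label{sec:drive}

In this section $n=1$ and $x_k=\tan(A_k/2)$.

\subsection{The observable}
Given $(\Omega,a,b)$, take the triangles whose centroids are joined to $a$ by lattice paths in $\Omega$. Glue two of them along a side when the dual edge lies in $\Omega$. This gives a simply connected domain $\hat\Omega$ with the same interface, in which we regard $a$ and $b$ as boundary sides. The two domains differ by changes of bounded size along the boundary, and by pieces which such changes cut off from $a$ and $b$. By (B) their charts agree in the limit of infinite thickness, and we work in $\hat\Omega$.

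Following \cite{CS}, set for each side $e$
\[
F_a(e)=\frac1{\cos(A_e/2)}\sum_\omega w(\omega)\,e^{-i\vartheta(\omega)/2}.
\]
The sum is over configurations made of loops and a path from $a$ to the midpoint of $e$. The weight $w(\omega)$ is the product of the weights of the sides crossed, including $a$ and excluding the final side $e$. The path is drawn so that it crosses sides at right angles. The angle $\vartheta(\omega)$ is the argument of its final direction, followed continuously from a fixed value at $a$. For $e=a$ the path is trivial.

Let $c_T$ be the circumcentre of a triangle $T$. For a vertex $v$ of $T$, let $\eta(v,T)$ be a square root of the unit vector $v-c_T$. A function $F$ on sides is \emph{s-holomorphic} if
\[
X^F(v,T)=\Re\big(\eta(v,T)F(e)\big)
\]
takes the same value for the two sides $e$ of $T$ at $v$. Constants are s-holomorphic.

The identities below are those of \cite{Smi,CS}; see also \cite{Che} for the minimum principle. We check in Appendix \ref{app:local} that they do not need acute angles.

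\begin{lemma}\label{lem:local}
Write $\nu$ for the outward unit normal to a side.
\begin{enumerate}
\item[(i)] $F_a$ is s-holomorphic. On a boundary side $e$ we have $\nu F_a(e)^2\ge0$ if $e\ne a$, and $\nu F_a(a)^2<0$.
\item[(ii)] If $F$ and $G$ are s-holomorphic on a simply connected set, there is a function $H[F,G]$ on vertices and triangles which increases by $X^F(v,T)X^G(v,T)$ from $v$ to $T$. Along a side, and between the circumcentres on its two sides, its increment is $-\frac12\Re(FG\,dz)$.
\item[(iii)] If $H=H[F,F]$ is no larger at a vertex than at its six neighbouring vertices, then these seven values are equal.
\item[(iv)] For a side $e$ of $T$, put $q(T,e)=-\sin A_e\,\Re(\nu F(e)^2)$. Then $\sum_e q(T,e)\ge0$. If $T'$ is glued to $T$ along $e$, then $H(T')-H(T)=\cot A_e\,q(T,e)$. If $\nu F(e)^2\ge0$ and $v$ is an endpoint of $e$, then $q(T,e)=-2x_e(H(T)-H(v))$.
\end{enumerate}
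\end{lemma}

By (i) and (ii), $H_a=H[F_a,F_a]$ is constant on the boundary vertices, and we take the constant to be zero. By (iii), $H_a\ge0$ on vertices, and therefore also on triangles. Any s-holomorphic $F$ with $H\ge0$ satisfies
\begin{equation}\label{neigh}
|F(e)|^2\le CH(T),\qquad H(T')\le CH(T)
\end{equation}
for each side $e$ of $T$ and each $T'$ glued to $T$, because $F(e)$ is determined by two corner values in $T$. In particular $H_a>0$ on triangles.

\subsection{Estimates at the boundary and in the bulk}

\begin{lemma}\label{lem:decay}
Let $z$ lie in the triangle $T_0$, and let $V$ be the component of $B(z,\rho)\cap\hat\Omega$ which contains $z$. If $V$ misses the triangle at $a$, then
\[
H_a(T_0)\le C\Big(\frac{d(z)+1}{\rho}\Big)^{c}\max_{T\cap V\ne\emptyset}H_a(T).
\]
\end{lemma}

\begin{proof}
Write $H=H_a$ and $t_k=\tan A_k$, and let $T_k$ be the neighbour of $T$ across its side of type $k$. Unless $T$ is the triangle at $a$, Lemma \ref{lem:local}(iv) gives
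\begin{equation}\label{sub}
\sum_{k\text{ glued}}t_k\big(H(T_k)-H(T)\big)\ \ge\sum_{k\text{ boundary}}2x_kH(T).
\end{equation}
For an acute triangle, this says that $H$ is subharmonic for a random walk killed at the boundary. For a right triangle, two triangles glued along the hypotenuse have the same value of $H$. We merge them and add their inequalities, in which the two values of $q$ on the hypotenuse cancel.

Now let $A_3>\pi/2$, so that $|t_3|=\tan(A_1+A_2)>t_1+t_2$. If the long side of a triangle $S$ is on the boundary, then \eqref{sub} at $S$ has positive coefficients, and we use it as before. Otherwise let $T$ be the triangle across the long side of $S$. Then \eqref{sub} at $T$ reads
\[
|t_3|H(S)\le\sum_{k\text{ glued}}t_kH(T_k)+\Big(|t_3|-\sum_{k\text{ glued}}t_k-\sum_{k\text{ boundary}}2x_k\Big)H(T),
\]
where now $k\in\{1,2\}$. Since $2x_k<t_k$ for these $k$, all the coefficients are positive. Thus $H$ is again subharmonic for a killed walk with bounded steps. This walk can reach any glued neighbour in at most two steps. From a triangle with a boundary side it can be killed in at most two steps.

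In each case, the walk away from the boundary is periodic and irreducible. It has no drift, because $\sum_kt_k(c_{T_k}-c_T)=\sum_k2\nu_k\sin A_k=0$. By the invariance principle, it makes a circuit in each dyadic annulus about $z$ with probability at least $c$. If the radius exceeds $d(z)+C$, such a circuit meets the boundary. The walk is therefore killed with probability at least $c$ at each dyadic scale between $d(z)+C$ and $\rho-C$, which gives the result.
\end{proof}

For a ferromagnet, $H$ is also superharmonic on vertices. We replace this property by the following lemma, which is proved in Appendix \ref{app:exp}.

\begin{lemma}\label{lem:liouville}
Let $F$ be s-holomorphic on all of $\TT$. If $0\le H\le Ce^{\xi\cdot z}$ for some $\xi\in\R^2\setminus\{0\}$, then $F=0$.
\end{lemma}

\begin{lemma}\label{lem:bulk}
Let $F$ be s-holomorphic on the triangles which meet $B(0,r)$, with $H\ge0$. On $B(0,r/2)$ we have
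\[
|F|^2\le\frac Cr\max_{B(0,r)}H,\qquad |F(e)-F(e')|\le C\,\frac{|e-e'|}{r}\max_{B(0,r)}|F|,\qquad H(T)\le CH(T').
\]
If $r_j\to\infty$ and $H_j(r_j\,\cdot)\ge0$ is locally bounded, then along a subsequence $\sqrt{r_j}F_j(r_j\,\cdot)$ converges locally uniformly to a holomorphic $f$, and $H_j(r_j\,\cdot)$ converges to $-\frac12\Re\int f^2dz$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:local}(ii) with constant $G$. It shows that $F\,dz$ is closed both along sides and between circumcentres. The first fact defines a primitive $I$ on vertices. The second says that
\[
\sum_{e=vv'}\cot A_e\,\big(I(v')-I(v)\big)=0 .
\]
This is the Euler--Lagrange equation for the Dirichlet integral of the piecewise affine extension of $I$. It is therefore an elliptic difference equation, whatever the signs of its coefficients. Interior regularity \cite{TW} bounds the second differences of $I$ by $C/r$ times the maximum of the first differences. So $F$ varies at the stated rate under lattice translations.

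For two sides at a corner, $F(e)-F(e')$ has zero projection on one line. Translates of $e$ and $e'$ by bounded vectors meet at a corner of a triangle of the opposite orientation, where the projection on the perpendicular line vanishes. This gives the second estimate.

For the first estimate, choose $e$ to maximize $\rho|F(e)|^2$, where $\rho=r-|e|$. If $\rho$ is bounded, use \eqref{neigh}. Otherwise the second estimate gives $|F-F(e)|\le|F(e)|/10$ on $B(e,c\rho)$, so $H$ oscillates there by at least $c\rho|F(e)|^2$. The convergence statement follows from these two estimates and Morera's theorem.

For the Harnack inequality, we first show that
\begin{equation}\label{double}
\max_{B(0,3r/4)}H\le C\max_{B(0,r/2)}H .
\end{equation}
Suppose that the ratio tends to infinity along a sequence. Then $r\to\infty$ by \eqref{neigh}. If $k\to\infty$ slowly enough, the maximum of $H(T)(r-|T|)_+^k$ is attained at some $T_*$ with $|T_*|\ge r/2$. Put $\rho=(r-|T_*|)/k$. Comparing $T_*$ with a nearby triangle closer to $0$, and using \eqref{neigh}, gives $\rho\ge c$. Along a subsequence $T_*/|T_*|$ tends to a unit vector $\xi$, and maximality gives
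\[
H(T_*+\rho w)/H(T_*)\le e^{\xi\cdot w}+o(1)
\]
locally uniformly. If $\rho\to\infty$, the limit is a nonnegative entire harmonic function $h$ with $h(0)=1$ and $h\le e^{\xi\cdot w}$, which is impossible. If $\rho$ stays bounded, the limit contradicts Lemma \ref{lem:liouville}. This proves \eqref{double}.

Now normalize $\max_{B(0,r/2)}H=1$. As $r\to\infty$, each limit of $H(r\,\cdot)$ is a nonzero nonnegative harmonic function on $B(0,3/4)$, so it is positive. Together with \eqref{neigh} for bounded $r$, this gives the last estimate.
\end{proof}

\subsection{Convergence}

\begin{prop}\label{prop:H}
Let $\phi_j:\hat\Omega_j\to\HH$ be charts with $\phi_j(a_j)=\infty$ and thickness $N_j\to\infty$. Let $H_j$ be the multiple of $H_{a_j}$ which equals $1$ on the triangle containing $\phi_j^{-1}(i)$. In the coordinate $w=\phi_j(z)$, the functions $H_j$ are uniformly bounded on bounded sets and converge locally uniformly to $\Im w$.
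\end{prop}

\begin{proof}
First assume the boundedness. Along a subsequence, $(\phi_j^{-1}-\phi_j^{-1}(i))/N_j$ tends to a univalent map $\psi$, and $H_j$ tends to a harmonic $h\ge0$ with $h(i)=1$. For almost every real $s$, the map $\psi$ has a finite vertical limit at $s$, so $y|\psi'(s+iy)|\to0$ as $y\to0$. Apply Lemma \ref{lem:decay} at $\phi_j^{-1}(s+iy)$ with radius $\rho N_j$. By (B), the image of $V$ is bounded if $\rho=\rho(s)$ is small. We obtain $h(s+iy)\to0$. As $h$ is bounded on bounded sets, it extends continuously by zero to $\R$. Hence $h=\Im w$.

We now prove the boundedness. Let $w_T$ be the image of the centroid of $T$, and fix $L\ge1$. Chaining Lemma \ref{lem:bulk} and \eqref{neigh} along a hyperbolic geodesic gives a constant $K$ such that
\[
H_j(T)\le C_L(\Im w_T)^{-K}\qquad\text{for }|w_T|\le2L .
\]
Let $T_j$ maximize $H_j(T)(2L-|w_T|)_+^K$, and suppose that the maximum tends to infinity. Then $\Im w_{T_j}=o(2L-|w_{T_j}|)$. Translate and dilate the chart so that $w_{T_j}=i$, and normalize so that $H_j(T_j)=1$. Now $H_j\le1+o(1)$ on each bounded set, and the triangle at $a_j$ leaves each bounded set.

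If the thickness of the new chart tends to infinity, the first paragraph gives $H_j\to\Im w$, which is not bounded by $1$. If the thickness stays bounded, the walk of Lemma \ref{lem:decay} from $T_j$ is killed within a bounded number of steps with probability at least some $c>0$. During these steps it stays at bounded hyperbolic distance from $T_j$, so $1\le(1-c)(1+o(1))$. Both cases are contradictory.
\end{proof}

The martingale is normalized at $b$, where the boundary may be rough. We recover the value at $b$ from a Cauchy formula. Related representations of observables appear in \cite{HK}.

\begin{prop}\label{prop:D3}
Condition $(\mathrm D_3)$ holds.
\end{prop}

\begin{proof}
Let $\phi$ send $(a,b)$ to $(0,\infty)$ and have thickness $N$, and let $e$ be the side nearest to $\phi^{-1}(i)$. Consider an initial piece of a path from $a$ whose image lies in $B(0,1/4)$. Let $g$ be its Loewner map, $W$ the image of its tip, and $F$ the observable of the slit domain. Put
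\[
M=\frac{F(e)/F(b)}{F_a(e)/F_a(b)} .
\]
We claim that, uniformly in the domain and the piece,
\begin{equation}\label{mart}
M=\frac{i\sqrt{g'(i)}}{g(i)-W}+o(1)\qquad\text{as }N\to\infty .
\end{equation}

Let $F_b$ be the observable of $\hat\Omega$ with source $b$. By Lemma \ref{lem:local}(i), $FF_b\,dz$ is imaginary on the common boundary sides other than $b$, and it is real on $b$. So for every lattice crosscut $\Gamma$ which separates $b$ from the piece, Lemma \ref{lem:local}(ii) gives
\begin{equation}\label{cauchy}
\Re\int_\Gamma FF_b\,dz=\lambda F(b),
\end{equation}
where $\lambda\ne0$ does not depend on the piece.

Pass to a subsequence along which $g$, $W$ and the rescaled inverse charts converge. Apply Proposition \ref{prop:H} to $F_b$ in the chart $w=\phi(z)$, and to $F$ in the chart $-1/(g(w)-W)$. After multiplying $F$ and $F_b$ by real constants, we get
\[
F_b^2\,dz\to2i\,dw,\qquad F^2\,dz\to\frac{2i\,g'(w)}{(g(w)-W)^2}\,dw .
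\]
Choose $s_\pm\in\pm[2,3]$ at which the limiting inverse chart has finite vertical limits. Let $\Gamma$ follow a fixed arc from $s_-+iy$ to $s_++iy$, and let it continue at each end along a straight segment to the nearest boundary point. These segments have length at most $\e N$, where $\e\to0$ as $y\to0$.

By Lemmas \ref{lem:decay} and \ref{lem:bulk}, on the $k$th side from the boundary we have $|FF_b|\le Ck^{-1}(k/N)^c$. The two segments therefore contribute $O(\e^c)$ to the integral. Letting $N\to\infty$ and then $y\to0$, the left side of \eqref{cauchy} tends to
\[
\Re\Big(2i\int_{s_-}^{s_+}\frac{\sqrt{g'(w)}}{g(w)-W}\,dw\Big)=2\pi ,
\]
when the signs of the square roots are chosen consistently. Indeed, the integrand is real on the real axis away from the hull, and it is $1/w+O(w^{-2})$ at infinity. The limit does not depend on the piece. Dividing by the same statement for the empty piece gives \eqref{mart}.

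Stop $\gamma$ at the first midpoint at which the capacity time $t$ exceeds $\e^2$ or $|W|$ exceeds $\e$. For large $N$, any piece stopped in this way has radius $O(\e)$ and leaves $e$ connected to $b$. Decomposing $F_a(e)$ and $F_a(b)$ according to the piece shows that $\E M=1$. The main term in \eqref{mart} equals $1-iW-(W^2-3t)+O(\e^3)$. Hence, for $N\ge N(\e)$,
\[
\E W=O(\e^3),\qquad\E(W^2-3t)=O(\e^3).
\]
By the Markov property, these estimates can be repeated in the charts $g_t\circ\phi-W_t$. Their thickness is at least a constant times $N$ while $t$ and $\sup|W|$ stay bounded. The Skorokhod embedding argument of \cite[Section 3.3]{LSW} now gives convergence to $\sqrt3$ times a Brownian motion.
\end{proof}

\section{Convergence of the interface}\label{sec:curve}

In this section and the next two, we assume only $(\mathrm D_\kappa)$ for some $\kappa\in(8/3,4]$.

\begin{prop}\label{prop:cross}
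There are constants $C,c>0$ such that, for every Dobrushin domain and every chart $\phi$ onto $(\HH,0,\infty)$ of any thickness,
\[
\P\big(\phi(\gamma)\text{ meets }B(\pm1,r)\big)\le Cr^c .
\]
\end{prop}

\begin{proof}
We treat the point $1$.

\emph{Thin charts.} Suppose that $z\in\gamma$ and that the face to the left of $\gamma$ at $z$ is not interior. Then $z$ is joined to the left boundary arc within that face, and this arc has harmonic measure at least $c_1$ from $z$. The constant $c_1$ depends only on the lattice, because $z$ is either at distance at least $c$ from the boundary, or on a segment which leaves the boundary at a definite angle near $a$ or $b$. Fix $\rho_1$ so small that the negative axis has harmonic measure less than $c_1$ throughout $B(1,2\rho_1)$.

Let the thickness be at most $R$. Apply (P) twice from $1+i\rho_1$. This gives a crosscut of length at most $CR$ whose image lies in $B(1,2\rho_1)$ and separates $B(1,\rho_1/4)$ from $0$ and $\infty$. With probability at least $c_R$, all interior faces which meet this crosscut have the spin of the right arc. In that case $\gamma$ cannot meet the crosscut. Thus $\phi(\gamma)$ avoids $B(1,\rho_1/4)$ with probability at least $c_R$.

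\emph{Thick charts.} Put $f_t=(g_t-W_t)/(g_t(1)-W_t)$ and $\Upsilon_t=f_t'(1)$. For $\SLE_\kappa$, the process $\Upsilon^\beta$ is a local martingale, $\inf\Upsilon=0$, and the curve stays at positive distance from $1$. Run the curve until $\Upsilon$ leaves $(1/16,16)$ or the curve hits $\overline B(1,c_0)$, and call this a \emph{round}. If $c_0$ is small, a round of $\SLE_\kappa$ ends with $\Upsilon=1/16$ with probability greater than $9/10$. By $(\mathrm D_\kappa)$, we can fix $R$ so that this probability is at least $3/4$ for the lattice curve in every chart of thickness greater than $R$.

\emph{Iteration.} Let $\rho_*=\min(\rho_1/4,c_0/10)$. If $\rho\le\rho_*$, then $B(1,\rho)$ is not hit during a round, and $f_t$ maps it into $B(1,2\Upsilon_t\rho)$. Perform rounds one after another, each in the chart left by the previous one, until the thickness is at most $R$. This happens after finitely many rounds: as the curve runs along its last half-edge, $\Upsilon$ tends to $0$ and the thickness is bounded by (B).

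Start with the ball $B(1,r_*)$. In each round, $\log_2\rho$ increases by at most $5$, and it decreases by $3$ with conditional probability at least $3/4$. For small $r_*$, the radius therefore stays below $\rho_*$ throughout with probability at least $1/2$. Combining this with the thin case, the curve avoids $B(1,r_*)$ with probability at least $c_R/2$, in every chart.

Finally, at the hitting time of $\overline B(1,r)$, the map $f_t$ extends univalently to $B(1,r)$ and omits $0$. It therefore sends $B(1,rr_*/8)$ into $B(1,r_*)$. Applying the previous bound at successive hitting times proves the proposition.
\end{proof}

A quadrilateral of modulus $m$ which the curve is not forced to cross ends in a crosscut whose image lies in a ball $B(s,Ce^{-\pi m}|s|)$ with $s$ real. So Proposition \ref{prop:cross}, applied at stopping times, is the conformal bound on unforced crossings of \cite{KS}. By \cite[Proposition 2.6]{KS}, it is equivalent to their power law bound for annuli, and both are conformally invariant. We record the following consequence, for some $\alpha\in(0,1]$.
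\begin{itemize}
\item[(G)] In any chart and at any stopping time, consider an annulus of radii $r<r'$ centred on the boundary. If the tip can be joined to $b$ in the slit domain without meeting the annulus, then the rest of the curve crosses the annulus with conditional probability at most $C(r/r')^\alpha$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:general}, part (a)]
Under the crossing bound, convergence of the driving functions implies convergence of the curves to the curve generated by the limit \cite[Corollary 1.7]{KS}.
\end{proof}

\begin{coro}\label{cor:point}
For each $\e>0$ there is $L$ with the following property. If $N\ge1$ and a Dobrushin domain contains $B(z,LN)$, then $\gamma$ meets $B(z,N)$ with probability at most $\e$.
\end{coro}

\begin{proof}
Take a sequence with $L\to\infty$ and use disc charts centred at $z$. The image of $B(z,N)$ shrinks to $0$, and we may assume that the images of $a$ and $b$ converge. If their limits differ, use part (a) and the fact that $\SLE_\kappa$ misses $0$. If they coincide, use (G).
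\end{proof}

\section{Discovering one loop}\label{sec:step}

The probability that a step finds a large loop depends on the microscopic shape of the boundary, and we do not compute it. We show instead that the law of the loop, divided by this probability, is universal. Fix $\beta'\in(\beta,2)$.

\begin{prop}\label{prop:step}
For every disc chart of thickness $N\ge N_0$ and every $y\in\partial\D$, there is a root with the following properties. Let $\ell$ be the image of the loop found by the step, and let $p$ be the probability that there is such a loop and that it surrounds $0$. Let $\rad$ be the largest distance from $y$ to the image of a deleted point.
\begin{enumerate}
\item[(i)] $\P(\rad>r)\le Cp\,r^{-\beta'}$ for all $r>0$.
\item[(ii)] $\P(\ell\text{ meets }B(\zeta,r))\le Cp\,r^\alpha|\zeta-y|^{-3}$ for $\zeta\in\partial\D$ and $r\le|\zeta-y|/4$.
\item[(iii)] As $N\to\infty$, uniformly in the chart and in $y$, we have $p\to0$, and the law of $\ell$ divided by $p$ converges to $\m_y$, weakly on the loops of diameter greater than $r$ for each $r>0$.
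\end{enumerate}
\end{prop}

\begin{proof}
Move to $\HH$ by sending $y$ to $0$ and $0$ to $i$, and let $\psi$ be the inverse chart. We shall choose a small constant $\lambda$, then a large integer $m$, then a large $R$, and finally $N_0$.

\emph{The root.} Let $h$ be the largest number in $(0,1)$ with $d(\psi(ih))=R$. Then $h\to0$ as $N\to\infty$. By (P), there is a geodesic from $ih$ to $[-h,h]$ whose image under $\psi$ has length at most $CR$. Follow the faces which it crosses until the first one that is not interior. The root is the edge between this face and the preceding one. By (B), these faces and the slit lie in $B(0,2h)$ in the chart. The root is at hyperbolic distance at most $C_R$ from $\psi(ih)$.

If the root is occupied, trace its loop as a Dobrushin interface towards $b$. Let $g_t$ be the hydrodynamically normalized map of the remaining domain onto $\HH$. Let $\Lambda_t$ be the distance between the images of the tip and of $b$, which is the length of the image of the inner side of the traced arc. Put $r_k=2^{k+1}h$ and
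\begin{align*}
q_k&=\P\big(\text{the loop leaves }B(0,r_k)\big),\\
s_k&=\P\big(\Lambda\text{ reaches }\lambda r_k\text{ before the loop leaves }B(0,r_k)\big).
\end{align*}

By finite energy, with probability at least $c_R$ the outer boundary of the chain of interior faces above is a loop. This loop contains the root and reaches height $h/2$. When the tip is at its highest point we have $\Lambda\ge ch$, with $c$ independent of $R$. To see this, let a Brownian motion from infinity arrive above the tip and circle it in the appropriate direction: it then hits the inner side first. So $s_0\ge c_R$ if $\lambda$ is small.

\emph{Two recursions.} Let $r_k\le1$. While the traced arc lies in $B(0,r_k)$, the map $g_t$ sends the circle of radius $r_{k+j}$, $j\ge1$, to a curve at distance at least $cr_{k+j}$ from the images of the tip and of $b$. Applying (G) at the exit time of $B(0,r_k)$, in the chart given by $g_t$, we get for small $\lambda$
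\begin{equation}\label{rec1}
q_{k+1}\le s_k+C\lambda^\alpha q_k\le s_k+q_k/8 .
\end{equation}

For $\SLE_\kappa$ between two real points at distance $\Lambda_0$, the process $\Lambda/\sqrt\kappa$ is a Bessel process of dimension $3-8/\kappa$. Hence $\Lambda$ reaches $2^j\Lambda_0$ with probability $2^{-\beta j}$. Conditioned on this, the curve is an $\SLE_\kappa(2)$ up to that time. By scaling, its diameter at that time is at most $C2^j\Lambda_0$ with probability at least $1/2$.

When $\Lambda$ reaches $\lambda r_k$ inside $B(0,r_k)$, the point $\psi(4ir_k)$ is at distance at least $cR$ from the boundary, by the choice of $h$. If $R$ is large in terms of $\lambda$ and $m$, we can therefore apply part (a) at this time. For small $\lambda$ it gives
\begin{equation}\label{rec2}
s_{k+j}\ge\tfrac14\,2^{-\beta j}s_k\qquad(1\le j\le m).
\end{equation}
Choose $m$ with $\frac142^{-\beta m}\ge2^{-\beta'm}$. From now on $\lambda$, $m$ and $R$ are fixed. Iterating \eqref{rec2} gives $s_j\le C2^{\beta'(k-j)}s_k$ for $j\le k$. Since $q_0\le1\le Cs_0$, iterating \eqref{rec1} then gives $q_k\le Cs_k$.

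For the last $k$ with $r_k\le1/10$, one more use of part (a) shows that $p\ge cs_k$ when $N_0$ is large. Thus $q_j\le Cp\,r_j^{-\beta'}$ for $j\le k$, and also $1\le Cp\,h^{-\beta'}$. This proves (i).

\emph{Proof of (ii).} Return to the disc and put $\rho=|\zeta-y|$. If $\rho\ge100h$, stop when the loop leaves $B(y,\rho/2)$, and apply (G) to the annulus about $\zeta$ of radii $r$ and $\rho/2$. With (i), this gives the bound $Cp\rho^{-2}(r/\rho)^\alpha$. If $\rho<100h$, note that the root and the adjacent edges of the loop are at distance at least $ch$ from $\partial\D$. Then (G) at the start gives $C(r/h)^\alpha\le Cph^{-2}(r/h)^\alpha$. Both bounds imply (ii).

\emph{Proof of (iii).} By (G), $p\le Ch^\alpha\to0$. Work in $\HH$ again. Fix a small $\e$ and put $\rho=\e^{\alpha/4}$. Let $E$ be the event that $\Lambda$ reaches $\e$ before the loop leaves $B(0,\rho)$. By (i) and (G),
\[
\P(E)\le C_\e\,p,\qquad
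\P\big(E^c,\ \text{the loop leaves }B(0,2\rho)\big)\le Cp\rho^{-2}(\e/\rho)^\alpha\le Cp\,\e^{\alpha/4}.
\]
On $E$, apply part (a) at the time $\tau$ when $\Lambda=\e$. As $N\to\infty$, the image under $g_\tau$ of the rest of the loop approaches $\SLE_\kappa$ between two points at distance $\e$, uniformly in the past. The map $g_\tau$ moves points by at most $3\rho$.

Let $\Phi$ be a bounded Lipschitz function which vanishes on loops of small diameter. By the definition of the bubble measure,
\[
\E\Phi(\ell)=c\,\e^\beta\P(E)\big(\m_y(\Phi)+o(1)\big)+O(p\,\e^{\alpha/4}),
\]
where $N\to\infty$ first and then $\e\to0$. Approximating the indicator of the loops around the marked point from above and below shows that $c\,\e^\beta\P(E)/p\to1$. This proves (iii).
\end{proof}

\section{Convergence of the loop ensemble}\label{sec:loops}

We first identify the loops around finitely many points, in a weak topology. We then show that there are no other large loops and that the convergence is uniform.

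\subsection{Loops around given points}
Fix a disc chart and points $w_1,\dots,w_m\in\D$. For each $k$, record the Riemann map $u_k$ onto the inside of the outermost loop around $w_k$, with $u_k(0)=w_k$ and $u_k'(0)>0$. If there is no such loop, let $u_k$ be constant. Record also which points share a loop. We call this the \emph{data} at $w_1,\dots,w_m$, and give it the topology of locally uniform convergence. It ranges over a compact space when the points stay in a compact set.

\begin{prop}\label{prop:fidi}
If the thickness tends to infinity and the points converge to distinct points of $\D$, then the data converge in law to the data of $\CLE_\kappa$. The same holds jointly for the loops of any finite number of nesting levels.
\end{prop}

\begin{proof}
Let $\Delta_m$ be the supremum of $\limsup|\E\Phi-\E^{\CLE}\Phi|$ over all such sequences with at most $m$ points and all continuous functions $\Phi$ of the data with values in $[0,1]$. Put $\Delta_0=0$. We will find $c_m>0$ such that
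\begin{equation}\label{contract}
\Delta_m\le(1-c_m)\Delta_m+c_m\Delta_{m-1}.
\end{equation}
This gives $\Delta_m=0$ by induction. Deeper levels then follow by applying the result inside the loops already found.

By a M\"obius map we may take $w_1=0$. Choose $y\in\partial\D$ at distance at least $1/m$ from all the limit points, and a small $r=r(m)$. Perform steps at $y$ as in Proposition \ref{prop:step}. After each step, map the component of $0$ back to $\D$, fixing $0$ with positive derivative. Stop after the first step for which $\rad>r$, or for which the total capacity exceeds $r^2$.

Let $p_i$ and $\ell_i$ belong to the $i$th step. Before the last step the thickness changes by a bounded factor. By Proposition \ref{prop:step}(iii) and the Poisson limit theorem for adapted arrays \cite[Theorem 3.1]{DR}, the points $(p_1+\dots+p_i,\ell_i)$ converge to the Poisson process of Section \ref{sec:cle}, stopped by the same rule.

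The capacity of a small step is at most $C\rad^2$. So by Proposition \ref{prop:step}(i), the steps with $\rad\le r'$ contribute an expected capacity of at most $C(r')^{2-\beta'}$ per unit time. A map of small capacity $\e$ moves the points of a fixed disc $\{|w|\le\rho\}$ by $O(\e)$. All our maps send this disc into itself and contract the hyperbolic metric. The small steps can therefore be omitted from the composition as $r'\to0$. It follows that the composition before the last step and the last loop converge jointly to $(\Psi_\tau,\ell_\tau)$.

Before the last step, each deleted set lies in $B(y,r)$ and the total capacity is at most $r^2$. The Herglotz formula then shows that, for small $r$, the current images of the $w_k$ move by $O(mr^2)$, and their distances to $\partial\D$ change by a bounded factor. Thus none of the points is swallowed before the last step. Almost surely, none lies on $\Psi_\tau(\ell_\tau)$.

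The data at the points inside this loop are now determined, and they converge. The other points lie in one domain, whose charts converge and have thickness tending to infinity. That domain carries a fresh loop model. In the continuum, its limit carries a fresh $\CLE_\kappa$ by Section \ref{sec:cle}. Conditionally on the exploration, the discrepancy is therefore at most $\Delta_m$ in the limit, and at most $\Delta_{m-1}$ if $\ell_\tau$ surrounds $0$. The last event has a probability $c_m>0$ which depends only on $r$. Skorokhod's representation and Fatou's lemma give \eqref{contract}.
\end{proof}

\subsection{Regularity of the loops}
Call a sequence of random collections of loops in $\D$ \emph{regular} if the following holds for each $\e>0$. The number of loops of diameter greater than $\e$ is tight. Their insides have Riemann maps $u$ for which the largest value of $1/|u'(0)|$ is tight, and these maps are asymptotically equicontinuous on $\overline\D$ in probability.

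\begin{lemma}\label{lem:phase}
Let $\chi$ map a domain $\Omega$ conformally into $\D$, and suppose that $\chi(\Omega)$ has inradius at most $s\le1$. Let $d(z)\ge2N_0$, with $N_0$ large. There is a sequence of steps in the component of $z$, called a \emph{phase}, which ends when $d(z)$ has been halved and has the following properties.
\begin{enumerate}
\item[(i)] With probability at least $1-Cs^4$, the image under $\chi$ of every loop found has diameter at most $C\sqrt s$.
\item[(ii)] These images are regular along any sequence for which $d(z)\to\infty$ and the distance from $\chi(z)$ to $\partial\chi(\Omega)$ is bounded below.
\end{enumerate}
\end{lemma}

\begin{proof}
At each step, take a disc chart of the current component centred at $z$, and let $f$ be its inverse followed by $\chi$. For a dyadic arc $I\subset\partial\D$ with normalized length $|I|$ and centre $\zeta_I$, put
\[
Q_I=\{\rho\zeta:\zeta\in I,\ 1-|I|\le\rho<1\},\qquad d_I=|I|\,\big|f'\big((1-|I|)\zeta_I\big)\big| .
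\]
Koebe's estimates give $d_I\le Cs$. They also give $\sum_Id_I^2\le C$, since $f(\D)$ has bounded area. Let $\theta=\alpha/5$, and call $I$ \emph{bad} if $d_I>K\sqrt s\,|I|^{\theta/12}$. For a large constant $K$,
\begin{equation}\label{bad}
\sum_{I\text{ bad}}|I|^\theta\le K^{-12}s^{-6}\sum_Id_I^{12}\le s^4/10 .
\end{equation}
We can therefore choose $y$ with $|y-\zeta_I|\ge|I|^\theta$ for all bad $I$. Make the step of Proposition \ref{prop:step} at this $y$. Since $Q_I\subset B(\zeta_I,5|I|)$, part (ii) of that proposition gives, for $r\le1$,
\begin{equation}\label{hitbad}
\P\big(\ell\text{ meets some bad }Q_I\text{ with }|I|\le r\big)\le Cp\sum_{I\text{ bad},\,|I|\le r}|I|^{2\theta}\le Cp\,s^4r^\theta .
\end{equation}

Let $G_r$ be the disc with these boxes removed. It is star-shaped, and on it we have $|f'(w)|\le C_r\sqrt s\,(1-|w|)^{\theta/12-1}$. Moving radially to depth $|w-w'|$ and then using Koebe's distortion theorem, we obtain
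\begin{equation}\label{holder}
|f(w)-f(w')|\le C_r\sqrt s\,|w-w'|^{\theta/12}\qquad(w,w'\in G_r).
\end{equation}
If a loop lies in $G_r$, then so does its inside.

By Proposition \ref{prop:step}(iii), each step finds a loop which meets $B(0,1/20)$ with probability at least $cp$. Such a loop ends the phase. So the sum of the numbers $p$ over the phase has expectation at most $C$. Summing \eqref{hitbad}, with probability at least $1-Cs^4r^\theta$ every loop lies in the set $G_r$ of its own step. Taking $r=1$ proves (i).

For (ii), take $r$ small. By \eqref{holder}, a loop whose image under $\chi$ has diameter greater than $\e$ has a diameter bounded below in the chart of its step. By Proposition \ref{prop:step}(iii), the intensity measure of such loops converges along subsequences to a finite measure on Jordan curves. By Rad\'o's theorem, they are regular in their charts. Composing their Riemann maps with $f$ preserves regularity, by \eqref{holder} and because $|f'(0)|$ is bounded below during the phase.
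\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}, part (b)]
After a dilation we may assume that $\delta\Omega_\delta\subset\D$. Take $\chi(z)=\delta z$. Run phases one after another, always at a point $z$ of the undeleted set at which $d(z)$ is largest, as long as $d(z)\ge2N_0$.

A phase halves $d$ at its centre. So the centres which have $\delta d(z)\in(3s/4,s]$ when they are chosen are $s/4$-separated after scaling, and there are at most $Cs^{-2}$ of them. By Lemma \ref{lem:phase}(ii), for fixed $\rho$ the phases with $\delta d(z)>\rho$ produce a regular collection. By Lemma \ref{lem:phase}(i), summed over $s=(3/4)^k\rho$, the other phases produce no loop of diameter greater than $C\sqrt\rho$, except with probability $C\rho^2$.

After the last phase, every component has inradius at most $2N_0$. Find the remaining loops by at most $C\delta^{-2}$ arbitrary steps. For each of these, centre the chart at the root and define the bad arcs with $s=2N_0\delta$. By (G), the loop meets a bad $Q_I$ with probability at most $C|I|^\alpha$. By \eqref{bad} and \eqref{holder}, its scaled diameter exceeds $C\sqrt\delta$ with probability at most $C\delta^4$. Taking a union bound, and then letting $\rho\to0$, we conclude that the whole collection is regular.

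Along a subsequence, we may thus assume that the loops converge almost surely to a locally finite collection of curves $u(\partial\D)$. Here each $u$ is a nonconstant uniform limit of Riemann maps, and $u(\D)\subset D$. Since $\delta\Omega_\delta\to D$ in the sense of Carath\'eodory, Proposition \ref{prop:fidi} lets us also assume that the data at all rational points and all levels converge to those of a nested $\CLE_\kappa$ in $D$.

Each $u(\D)$ contains a rational point. The lattice loops which approximate it have bounded level around this point, because the number of large loops is bounded. So $u(\D)$ is the inside of a loop of the $\CLE_\kappa$, and $u(\partial\D)$ is this loop. Conversely, each loop of the $\CLE_\kappa$ has a definite level around some rational point, and so it arises exactly once in this way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ising}]
Combine Proposition \ref{prop:D3} with Theorem \ref{thm:general}.
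\end{proof}

\section{The thermodynamic limit}\label{sec:plane}

We return to $n=1$ and $x_k=\tan(A_k/2)$. A Gibbs measure is a law on even subgraphs of $\LL$ under which, given the edges outside a finite set, each even completion has probability proportional to $\prod x_e$. Let $\Pi_M$ be lattice parallelograms of $\TT$ which exhaust the plane. An \emph{arc} is a path of the configuration in $\Pi_M$ with both ends on $\partial\Pi_M$.

\begin{lemma}\label{lem:finite}
A translation invariant Gibbs measure has almost surely no infinite path.
\end{lemma}

\begin{proof}
Choose the global sign of the spins uniformly. The spin field is translation invariant and has finite energy, so it has at most one infinite cluster of each sign \cite{BK}. Two infinite paths would produce three infinite clusters. Hence there is at most one infinite path.

Fix an edge $e_0$ and a large closed ball $B$ about it. Suppose that $e_0$ lies on the infinite path. Then for all large $M$, exactly one arc meets $B$, and this arc contains $e_0$.

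For boundary midpoints $a,b$ of $\Pi_M$, let $E_{ab}$ be the event that an arc joins $a$ to $b$ and is the only arc which meets $B$. These events are disjoint for different unordered pairs. Condition on the other arcs, and on the arc from $a$ until it hits $B$. This determines $E_{ab}$. On that event, the rest of the arc is a Dobrushin interface in a domain which contains the interior of $B$. By Corollary \ref{cor:point}, it contains $e_0$ with probability at most $\e$ when $B$ is large. Summing over $a,b$ and letting $M\to\infty$, we find that $e_0$ lies on an infinite path with probability at most $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Fix $\e>0$ and a large $L$. By Lemma \ref{lem:finite}, we can choose $M=M(\delta)$ so that, with probability at least $1-\e$, no arc meets $B(0,2L^2/\delta)$. Delete the arcs. The component of $0$ is a domain which carries the loop model.

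Perform steps in the component of $0$ until one of them deletes a point of $B(0,L^2/\delta)$. Apply Corollary \ref{cor:point} at the first time that this ball is hit. With probability at least $1-2\e$, we are left with a domain $\Omega'$ which carries the loop model and satisfies $L/2\le\delta d(0)\le L^2$.

Condition on $\Omega'$. Along subsequences, $\delta\Omega'$ converges in the sense of Carath\'eodory to a simply connected $D\supset B(0,L/2)$, which may be unbounded. Let $\ell$ be the outermost loop around $0$ in $\Omega'$. By Proposition \ref{prop:fidi}, its inside converges to that of the corresponding $\CLE_3$ loop in $D$. In particular, $\ell$ is found within a tight number of phases centred at $0$.

Apply Lemma \ref{lem:phase}(ii) to these phases, with $\chi$ the disc chart of $\Omega'$ and $s=1$. It shows that $\chi(\ell)$ converges uniformly. The limit is a compact subset of $\D$, so $\delta\ell$ also converges uniformly. Theorem \ref{thm:ising}(b) now applies inside $\ell$. Thus $\ell$ and all the loops inside it converge to their counterparts for nested $\CLE_3$ in $D$.

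As $L\to\infty$, the limit of $\delta\ell$ surrounds any given ball with probability tending to one. All loops outside it then have small spherical diameter, both on the lattice and in the continuum. Nested $\CLE_3$ in $D$ tends to the whole-plane ensemble, which proves the first statement.

For $\mu^{u_c,x}$, the map $(y,t)\mapsto y+ixt$ sends the sites to the midpoints of the type $3$ sides of a dilate of $\TT$. The trajectories are within bounded distance of the loops, and the whole-plane ensemble is scale invariant. This gives the second statement.
\end{proof}

\section{Conclusion}

We have shown that the whole critical surface \eqref{crit}, including its frustrated part, has the loop geometry of the critical ferromagnet. The isotropic coordinate $y+ixt$ of the particle model has the same aspect ratio as the scaling window $(x,x^2)$ of \cite{Chh}. Our constants are not uniform as $x\to0$, so we make no claim about the limit in that window.

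Theorem \ref{thm:general} reduces convergence to a simple CLE to a statement about one driving function. For the other frustrated graphs in Family II of \cite{dTR}, the main missing ingredients are analogues of Lemmas \ref{lem:decay} and \ref{lem:liouville}.

\appendix

\section{Local identities}\label{app:local}

\begin{proof}[Proof of Lemma \ref{lem:local}]
(i) A path arrives at a boundary side $e\ne a$ in the outward direction, while the trivial path at $a$ points inwards. This gives the boundary conditions.

Let $e,e'$ be consecutive sides of $T$ in counterclockwise order, meeting at $v$. Their normals have arguments $\varphi$ and $\varphi'=\varphi+A_e+A_{e'}$, and we may take $\eta(v,T)=e^{i(\varphi+A_e)/2}$. A configuration ending at $e$ contributes $w$ to $\Re(\eta F_a(e))$ if $\vartheta=\varphi$, and it contributes $wx_e$ if $\vartheta=\varphi+\pi$. One ending at $e'$ contributes $w$ to $\Re(\eta F_a(e'))$ if $\vartheta=\varphi'$, and it contributes $wx_{e'}$ if $\vartheta=\varphi'-\pi$. Adding $2\pi$ to $\vartheta$ changes the sign.

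Switching the states of the two half-edges in $T$ at $e$ and $e'$ is a bijection between the two sets of configurations. In every contribution, each of $e,e'$ is counted exactly when its half outside $T$ is occupied, so the absolute values agree. The signs clearly agree when the switch lengthens, shortens or redirects the last passage through $T$. Otherwise the switch opens or closes a loop, or reverses a closed part of the path. The signs then agree because a simple closed curve turns by $\pm2\pi$. This is the check made in \cite[Proposition 2.5]{CS}, and it uses only $A_1+A_2+A_3=\pi$.

(ii) For either side at the corner,
\[
2X^FX^G=\Re\big((v-c_T)FG\big)+\Re(F\overline G).
\]
The alternating sum over the four corners of a side therefore vanishes, and the increments are as stated.

(iii) List the triangles about $v$ counterclockwise, and let $e_k=vv_k$ lie between the $k$th and the next. We can choose the roots so that $\eta_{k+1}=e^{i(\pi/2-A_{e_k})}\eta_k$, which gives $\eta_7=-\eta_1$. Hence $X_kX_{k+1}\le0$ for some $k$. Since $v_k-v=-2\eta_k\eta_{k+1}\sin A_{e_k}$, part (ii) gives
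\[
H(v_k)-H(v)=2X_kX_{k+1}\sin A_{e_k}-|F(e_k)|^2\sin^2A_{e_k}.
\]
At a minimum, $X_kX_{k+1}\le0$ forces $F(e_k)=0$. Then $X_{k+1}=0$, and the same argument applies to the next side. So $F$ vanishes on all six sides.

(iv) We have $c_{T'}-c_T=2\nu\cos A_e$, which gives the formula for $H(T')-H(T)$. Write $\sqrt\nu F(e)=s+it$. The corner values at the ends of $e$ are $X_\pm=s\cos(A_e/2)\pm t\sin(A_e/2)$, so
\[
q(T,e)=\frac{(X_+^2+X_-^2)\cos A_e-2X_+X_-}{\sin A_e}.
\]
Setting $t=0$ gives the boundary formula. The root $\eta$ changes sign when it is followed once around $T$. Summing over the three sides, with $X_k$ the value at the corner of angle $A_k$, we obtain
\[
\sum_eq(T,e)=\frac{(X_1\sin A_1-X_2\sin A_2+X_3\sin A_3)^2}{\sin A_1\sin A_2\sin A_3}\ge0.\qedhere
\]
\end{proof}

\section{Exponential solutions}\label{app:exp}

\begin{proof}[Proof of Lemma \ref{lem:liouville}]
Put the origin at a vertex. Fix a triangle $T$ with vertices $v_1,v_2,v_3$ and roots $\eta_k$. Use these roots on all translates of $T$, and use $i\eta_k$ on all translates of $-T$. Then s-holomorphicity is a real, translation invariant linear system of finite range for the six corner values $X(v)\in\R^6$ of a fundamental domain. We also allow complex solutions. For these, $H$ is the sum of the functions belonging to the real and imaginary parts, so that it increases by $|X|^2$ across a corner.

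\emph{The sign of an exponential solution.} Let $X$ be a nonzero complex solution which is multiplied by a character $\zeta(v)$ under translation by $v$, where $|\zeta(v)|^2=e^{\xi\cdot v}$. Normalize $H$ so that $H(v)=he^{\xi\cdot v}$ on vertices. We claim that $h<0$.

By Lemma \ref{lem:local}(ii) with constant $G$, both $\eta X$ and $\bar\eta X$ are the increments of functions on vertices and triangles. As $\zeta$ is nontrivial, these functions can be chosen with the same multiplier. Put $z_k=\zeta(v_k)$, and write $X_k$ and $\tilde X_k$ for the corner values on $T$ and $-T$. There are constants such that
\begin{align*}
\eta_kX_k&=U-Bz_k,& \bar\eta_kX_k&=U'-B'z_k,\\
i\eta_k\tilde X_k&=V-B/z_k,& -i\bar\eta_k\tilde X_k&=V'-B'/z_k .
\end{align*}
With $t=\eta_k^2$, these give
\begin{equation}\label{elim}
z_k(B-B't)=U-U't,\qquad z_k(V+V't)=B+B't .
\end{equation}
Hence $(B-B't)(B+B't)=(U-U't)(V+V't)$ for three distinct values of $t$, and so for all $t$. We have $(B,B')\ne0$, since otherwise $X=0$. Thus $U-U't$ is a nonzero multiple of one of the two factors on the left.

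If $U-U't=s(B-B't)$, then \eqref{elim} gives $(z_k-s)(B\pm B'\eta_k^2)=0$ for both signs. So all the $z_k$ equal $s$, which contradicts $\xi\ne0$. Therefore $BB'\ne0$ and $U-U't=s(B+B't)$. This means that
\[
\eta_kX_k=B(s-z_k),\qquad\bar\eta_kX_k=-B'(s+z_k).
\]
By the parallelogram law,
\[
|X_k|^2=\frac{2\,(|s|^2+|z_k|^2)}{|B|^{-2}+|B'|^{-2}} .
\]
On the other hand, $|X_k|^2=H(T)-h|z_k|^2$. The numbers $|z_k|$ are not all equal, so $h<0$.

\emph{The general case.} Let $F$ be as in the lemma, and put $Y(v)=e^{-\xi\cdot v/2}X(v)$. Then $Y$ is bounded and $\mathcal DY=0$, for a convolution operator $\mathcal D$ of finite range. Sum the increments of $H$ along a lattice ray on which $e^{\xi\cdot v}$ decays. This gives
\[
e^{-\xi\cdot v}H(v)=\sum_{v'}\big\langle Y(v+v'),Q_{v'}Y(v+v')\big\rangle ,
\]
with real diagonal matrices $Q_{v'}$ which decay exponentially. Put $Q=\sum Q_{v'}$. The claim above says that $Q$ is negative definite on the kernel of the symbol $\hat{\mathcal D}$ at every point of the Fourier torus. By compactness, $Q\le-c+C\hat{\mathcal D}^*\hat{\mathcal D}$.

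Let $Z(v)=e^{-\e|v|}Y(v)$. Then $\|\mathcal DZ\|_2=O(\e)\|Z\|_2$, and Plancherel's theorem gives
\[
0\le\sum_ve^{-2\e|v|-\xi\cdot v}H(v)=\langle Z,QZ\rangle+O(\e)\|Z\|_2^2\le\big(-c+O(\e)\big)\|Z\|_2^2 .
\]
For small $\e$ this forces $Z=0$, and hence $F=0$.
\end{proof}

\end{document}
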